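\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cal}{\mathcal}
\newcommand{\Exp}{{\rm Exp}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\argmax}{\mathop{\rm arg\,max}}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Survival of Geodesic Trees]{Exact Survival Probabilities for Geodesic Forests in Last-Passage Percolation}
\author{Claude}
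\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the survival of a tree in the point-to-line geodesic forest of exponential last-passage percolation. For concave Bernoulli substrates we compute the probability that the tree at the corner is infinite. For the flat substrate we express the law of the height of a tree exactly through real Wishart matrices. For flat and stationary substrates we prove that the roots of tall trees converge, together with their intensity, to the maximisers of the Airy sheet. This settles the scaling conjectures of L\'opez and Pimentel. The stationary intensity is $16/9$ times the second moment of the Pr\"ahofer--Spohn scaling function, which gives the exact tail of the coalescence time of semi-infinite geodesics.
\end{abstract}

\maketitle

\section{Introduction}

This article continues the study of \emph{geodesic forests} begun by L\'opez and Pimentel \cite{LP} in exponential last-passage percolation. Each lattice point is joined to a substrate by its point-to-line geodesic, and these paths group into trees according to their roots. For a concave substrate, they found the law of the root of one fixed direction and deduced that the tree at the corner is infinite with positive probability. For flat and stationary substrates, they showed that a tree reaches height $n$ with probability at least $cn^{-2/3}$. They conjectured that $n^{2/3}$ times this probability converges, that the maximal height over an interval has a scaling limit, and that both limits are described by the maximisers of the Airy sheet.

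In the stationary case the order $n^{-2/3}$ is now known to be correct \cite{BSS,BBB}; see also \cite{SS}. Two recent papers work in the continuum limit, the directed landscape. Gu, Quastel and Xian \cite{GQX} express the flat coalescence probability through the Airy$_1$ covariance. They show that two geodesics at a small distance $x$ stay apart with probability asymptotic to $-\frac{2^{4/3}}{3}\E\chi\cdot x$, where $\chi$ has the GOE Tracy--Widom law. Zhang \cite{Zh} treats Brownian data as well, and proves the corresponding asymptotics with a finite constant that is not evaluated. He points out that the lattice conjecture of \cite{LP} requires, in addition, convergence of the discrete root counts.

We prove this convergence, and with it the scaling conjectures of \cite{LP} for both substrates. We also evaluate both constants. For the flat substrate we obtain an exact formula at every height, which recovers the constant of \cite{GQX} by a different argument. In the stationary case the constant is $16/9$ times the variance of the location of the maximum of Brownian motion plus the parabolic Airy process. For concave Bernoulli substrates we pass from one direction to two, and replace the lower bound of \cite{LP} on the percolation probability by its exact value. Some survival probabilities for deterministic wedges were obtained earlier from multi-type exclusion processes \cite{FGM,AAV,Co}.

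The flat formula comes from the symmetrised RSK correspondence, as used by Baik and Rains \cite{BR}. The concave formula and the convergence of root counts rest on the queueing description of Busemann functions due to Fan and Sepp\"al\"ainen \cite{FS}. We combine it with the comparison of geodesics with nearby Busemann directions, in the manner of \cite{BBS}. The stationary constant comes from an exact identity, proved by integrating a Jacobian determinant by parts, and from the variance formula of Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS}. Gaussian integration by parts plays a related role in \cite{Pi2,GQX,Zh}.

\section{Definitions and Results}

\subsection{Exponential last-passage percolation}
Write $\Exp(r)$ for the exponential law of rate $r$, and let $\{W_\xx:\xx\in\ZZ^2\}$ be i.i.d.\ $\Exp(1)$. For a finite set of vertices $\gamma$, let $W(\gamma)$ be the sum of its weights. Let $L(\xx,\yy)$ be the maximum of $W(\gamma)$ over up-right paths from $\xx$ to $\yy$, endpoints included. Put $\ee_1=(1,0)$, $\ee_2=(0,1)$ and $\dd=(1,1)$.

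A \emph{substrate} is a bi-infinite down-right path $\phi$ with $\phi_0=\0$, independent of the weights. A \emph{concave corner} is a vertex of $\phi$ entered by a down step and left by a right step. The \emph{root} of a point $\xx$ above $\phi$ is the concave corner $\zz$ that maximises $L(\zz+\dd,\xx)$. The maximising paths to the points with root $\zz$ form the tree $\cal T_\zz$.

Fix $0<p_+<p_-<1$. The \emph{Bernoulli substrate} has $\phi_{-1}=\ee_2$ and $\phi_1=\ee_1$. Its other steps are independent, and are vertical with probability $p_+$ on the right of the origin and $p_-$ on the left. Set
$$\lambda_\pm:=\frac{p_\pm}{1-p_\pm}\quad\mbox{ and }\quad\kappa:=\frac{\lambda_+}{\lambda_-}\,.$$
By Theorem 1 of \cite{LP}, for fixed $a\in(\lambda_+^2,\lambda_-^2)$, the points going to infinity in the direction $(1,a)$ a.s.\ have a common eventual root $\Phi(a)$. The law of $\Phi(a)$ is used there to get $\P(\#\cal T_\0=\infty)\geq(1-\sqrt\kappa)^2$.

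\begin{thm}\label{thm:concave}
For the Bernoulli substrate and $\lambda_+^2<a\leq b<\lambda_-^2$,
\begin{equation}\label{twodir}
\P\left(\Phi(a)=\Phi(b)=\0\right)=\Big(1-\frac{\lambda_+}{\sqrt a}\Big)\Big(1-\frac{\sqrt b}{\lambda_-}\Big)\frac{1-\kappa\sqrt{a/b}}{1-\kappa}\,.
\end{equation}
Furthermore,
\begin{equation}\label{perc}
\P\left(\#\cal T_\0=\infty\right)=1+\kappa+\frac{2\kappa\log\kappa}{1-\kappa}\,.
\end{equation}
\end{thm}

For other concave substrates, Lemma \ref{lem:queue} below describes $(\Phi(a),\Phi(b))$ as the locations of the maxima of two explicitly coupled walks, but we do not claim a closed formula.

\subsection{The height of a tree on the flat substrate}
The \emph{flat substrate} has concave corners $(k,-k)$, $k\in\ZZ$, which we label by $k$. \emph{Level} $n$ is the line $x_1+x_2=n+1$. The height $H_k$ is the largest level that contains a point with root $k$.

\begin{thm}\label{thm:flat}
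Let $\Lambda_n$ be the largest eigenvalue of $AA^{T}$, where $A$ is an $n\times(n+1)$ matrix of independent standard real Gaussians. For the flat substrate and every $n\geq1$,
\begin{equation}\label{exact}
\P(H_0\geq n)=4-\E\Lambda_{n+1}+\E\Lambda_n\,.
\end{equation}
Consequently,
\begin{equation}\label{flatconst}
\lim_{n\to\infty}n^{2/3}\,\P(H_0\geq n)=-\frac{2^{4/3}}{3}\,\E\chi\approx1.0134\,.
\end{equation}
\end{thm}

For example, $\E\Lambda_1=2$, $\E\Lambda_2=5$ and $\E\Lambda_3=25/3$ correspond to $\P(H_0\geq1)=1$ and $\P(H_0\geq2)=2/3$.

\subsection{Scaling the height of a tree}
Fix $\alpha\in(0,1)$. The \emph{weighted substrate} is a two-sided walk $\nu$ with $\nu(0)=0$ and i.i.d.\ $\Exp(\alpha)$ increments, independent of the weights in rows $1,2,\dots$. The root of $(x,n)$ is
$$K_\nu(x,n):=\argmax_{k\leq x}\left\{\nu(k)+L((k,1),(x,n))\right\}\,.$$
Here level $n$ is the $n$th row, and $H_k$ is defined as before, with $H_k=0$ if $k$ is never a root. For both substrates let $H(m):=\max_{0<k\leq m}H_k$.

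Let $\cal L$ be the directed landscape \cite{DOV}, and let $\cal S(u,y):=\cal L(u,0;y,1)$ be the parabolic Airy sheet. The two substrates correspond to the following initial data and spatial scales:
\begin{equation*}
\begin{array}{lll}
\mbox{flat:}& h=0\,,&\sigma_n:=n^{2/3}\,,\\[2pt]
\mbox{weighted:}& h=\sqrt2\,\cal B\,,&\sigma_n:=2\alpha^{4/3}(1-\alpha)^{-2}n^{2/3}\,,
\end{array}
\end{equation*}
where $\cal B$ is an independent standard two-sided Brownian motion. Define
$$X(y):=\sup\argmax_{u\in\R}\left\{h(u)+\cal S(u,y)\right\}\quad\mbox{ and }\quad\cal U(x):=\#\big(X(\R)\cap(0,x]\big)\,.$$
When we refer only to the Brownian case we write $\bar X$ and $\bar{\cal U}$.

\begin{thm}\label{thm:scaling}
For the flat substrate and for every weighted substrate, $\{k/\sigma_n:H_k\geq n\}$ converges in law, as a point process, to $X(\R)$, and $0<\E\cal U(1)<\infty$. Moreover:
\begin{itemize}
\item[(i)] if $1\leq m=o(\sigma_n)$, then $\P(H(m)\geq n)\sim\E\cal U(1)\,m/\sigma_n$; in particular, $\sigma_n\P(H_0\geq n)\to\E\cal U(1)$;
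\item[(ii)] if $m/\sigma_n\to x\in(0,\infty)$, then $\P(H(m)<n)\to\P(\cal U(x)=0)$;
\item[(iii)] $\P(\cal U(x)>0)\sim x\,\E\cal U(1)$ as $x\downarrow0$.
\end{itemize}
\end{thm}

For the flat substrate and for $\alpha=1/2$, these are the six conjectures on heights in Section 2.3 of \cite{LP}. In the flat case, the powers of $2$ written there correspond to counting height in diagonal steps, that is, to $H/2$. Together with Theorem \ref{thm:flat}, we get $\E\cal U(1)=-\frac{2^{4/3}}{3}\E\chi$ for flat data.

\subsubsection{The weighted substrate and coalescence times}
\begin{thm}\label{thm:stat}
We have $\displaystyle\E\bar{\cal U}(1)=\frac{16}{9}\,\E\big[\bar X(0)^2\big]$.
\end{thm}

The density of $\bar X(0)$ is the stationary KPZ scaling function \cite{Pi2}. Its second moment was computed numerically in \cite{PS} as $0.510523\ldots$, so $\E\bar{\cal U}(1)\approx0.9076$.

Let $T(m)$ be the second coordinate of the point where the semi-infinite geodesics from $\0$ and $(m,0)$, in the direction $(1,1)$, coalesce. By Pimentel's duality \cite{Pi,LP}, $T(m)$ has the law of $H(m)$ for $\alpha=1/2$. Theorems \ref{thm:scaling} and \ref{thm:stat} therefore give the following.

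\begin{coro}
As $m\to\infty$, $\P(T(m)\leq r\,2^{-5/2}m^{3/2})\to\P(\bar{\cal U}(r^{-2/3})=0)$ for every $r>0$. If $n\to\infty$ and $1\leq m=o(n^{2/3})$, then
$$\P(T(m)\geq n)\sim\frac{2^{7/3}}{9}\,\E\big[\bar X(0)^2\big]\,\frac{m}{n^{2/3}}\approx0.2859\,\frac{m}{n^{2/3}}\,.$$
\end{coro}

\section{Proofs}

\subsection{The Busemann field in two directions}
We recall some standard facts \cite{CaPi,Se}. For $\rho\in(0,1)$, let $B^\rho(\xx)$ be the limit of $L(\xx,\yy)-L(\0,\yy)$ as $\yy\to\infty$ in the direction $((1-\rho)^2,\rho^2)$. The \emph{$\rho$-geodesic} from a point always steps, up or right, to the neighbour with the larger value of $B^\rho$.

Along a down-right path, $B^\rho$ decreases by $I^\rho\sim\Exp(1-\rho)$ at a right step and increases by $J^\rho\sim\Exp(\rho)$ at a down step. These increments are independent. If $s<t$, then $I^s\leq I^t$ and $J^s\geq J^t$. If $I,J$ are the increments on the top and right sides of the unit square with lower-left corner $\xx$, then those on its bottom and left sides are
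\begin{equation}\label{corner}
W_\xx+(I-J)^+\quad\mbox{ and }\quad W_\xx+(J-I)^+\,.
\end{equation}
Burke's property says that the involution
\begin{equation}\label{burke}
(I,J,w)\mapsto\big(w+(I-J)^+,\,w+(J-I)^+,\,I\wedge J\big)
\end{equation}
preserves the law of independent exponentials of rates $r$, $r'$ and $r+r'$.

Fix $0<s<t<1$. We generate increments along a down-right path by a Markov chain $Q$, using fresh independent variables at each step.
\begin{itemize}
\item At a right step, draw $I\sim\Exp(1-t)$ and $\xi\sim\Exp(1-s)$, and set
$$I^t=I\,,\qquad I^s=I\wedge Q\,,\qquad Q'=\xi+(Q-I)^+\,.$$
\item At a down step, draw $J\sim\Exp(t)$ and $\zeta\sim\Exp(s)$, and set
$$J^t=J\,,\qquad J^s=J+(\zeta-Q)^+\,,\qquad Q'=J+(Q-\zeta)^+\,.$$
\end{itemize}
By \eqref{burke}, both steps preserve the law $Q\sim\Exp(t-s)$. Also by \eqref{burke}, the stationary chain read backwards follows the mirror rules, in which horizontal and vertical steps are exchanged and $(s,t)$ becomes $(1-t,1-s)$.

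The next lemma is a form of the construction in \cite{FS}. Its last assertion is due to Shen \cite{Sh}, and \cite{BEMSS} gives another description of the joint law.

\begin{lem}\label{lem:queue}
Along any down-right path, the increments of $(B^s,B^t)$ have the law generated by the stationary chain. In particular, the increments of $B^t$ after a vertex are independent of those of $B^s$ before it.
\end{lem}

\begin{proof}
On a horizontal line, $(I^s,I^t)$ are the service and interdeparture times of a stationary $M/M/1$ queue running from right to left \cite[Theorem 3.2]{FS}. Reversing the queue by \eqref{burke} gives the rule for right steps.

We next check that the description survives a corner flip. Take a right step followed by a down step, and put $u=\zeta-\xi$. The rules give
\begin{equation}\label{flip}
J^s-I^s=\max\{J-I,\;J+u^+-Q\}\,,\qquad Q''=J+u^-+(Q-I-u^+)^+\,,
\end{equation}
where $Q''$ is the final state. With $w=W_\xx$, define
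\begin{gather*}
\tilde I=w+(I-J)^+\,,\qquad\tilde J=w+(J-I)^+\,,\\
\tilde\xi=I\wedge J+u^-\,,\qquad\tilde\zeta=I\wedge J+u^+\,.
\end{gather*}
Two applications of \eqref{burke} show that $(\tilde I,\tilde J,\tilde\xi,\tilde\zeta)$ has the law of $(I,J,\xi,\zeta)$ and is independent of $Q$. Run a down step and then a right step with these variables. Separating the cases $I<J$ and $I>J$ and using \eqref{flip}, we find the same final state $Q''$, and $s$-increments $w+(J^s-I^s)^+$ and $w+(I^s-J^s)^+$. This agrees with \eqref{corner}.

Now fix a finite piece of the path and a horizontal line above it. Follow the line to column $M$, and continue the chain down that column with fresh variables. Finitely many flips produce increments on our piece with the asserted law. They equal the Busemann increments if the geodesics from the piece reach the line before column $M$, in both the true and the constructed fields. For each direction the two fields have the same law, so this event has probability tending to $1$ as $M\to\infty$.
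\end{proof}

\subsection{The Bernoulli substrate}

\noindent{\bf Proof of Theorem \ref{thm:concave}.}
Let $S^\rho(z):=B^\rho(\phi_z+\dd)-B^\rho(\dd)$. The proof of Theorem 1 in \cite{LP} shows that a.s.\ $\Phi(a)$ is located at the maximum of $S^\rho$, where $\rho=\sqrt a/(1+\sqrt a)$. The case $a=b$ of \eqref{twodir} is in \cite{LP}. So let $s<t$ in $(p_+,p_-)$ correspond to $a<b$, and put $\delta=t-s$. By monotonicity, the event in \eqref{twodir} says that $S^s\leq0$ on the right of the origin and $S^t\leq0$ on its left. By Lemma \ref{lem:queue}, these two conditions are independent given the state $Q\sim\Exp(\delta)$ at the origin. Call their conditional probabilities $u_+(Q)$ and $u_-(Q)$.

To find $u_+$, write $p=p_+$, $\theta=s-p$ and $\eta=t-p$. Let $F(y,q)$ be the probability that $S^s$ ever exceeds $y\geq0$, when the chain starts from $q$ and all steps of the path are Bernoulli. Extend $F$ by $1$ for $y<0$. Then
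\begin{equation}\label{harm}
F=(1-p)\,\mathsf RF+p\,\mathsf DF\quad\mbox{ for }y\geq0\,,
\end{equation}
where $\mathsf RF(y,q)=\E F(y+I^s,Q')$ and $\mathsf DF(y,q)=\E F(y-J^s,Q')$. Since $S^s\to-\infty$, optional stopping shows that $F$ is the only bounded solution that tends to $0$, uniformly in $q$, as $y\to\infty$. We claim that
$$F=\frac p\delta\Big(\frac\eta sF_1+\frac1tF_2\Big)\,,\quad\mbox{where}\quad F_1=e^{-\theta(y+q)}\,,\quad F_2=e^{-\eta y}(\delta-\eta e^{-\theta q})\,.$$
Direct integration gives $\mathsf RF_1=\frac{1-s}{1-p}F_1$ and $\mathsf RF_2=\frac{1-t}{1-p}F_2$. So \eqref{harm} reduces to $\mathsf DF=(\eta F_1+F_2)/\delta$. To verify this, use the transform
$$\hat F(\omega,q):=1-\omega\int_0^\infty e^{-\omega y}F(y,q)\,dy=\frac{\eta}{t(\omega+\eta)}\Big[t+\omega-\frac{p\,\omega(\omega+t+\theta)}{s(\omega+\theta)}\,e^{-\theta q}\Big]\,.$$
The transform of $\mathsf DF$ is $\E[e^{-\omega J^s}\hat F(\omega,Q')]$. Integrating over $J$ and then over $\zeta$, it equals
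\begin{align*}
&\frac{\eta}{\omega+\eta}\,\E\Big[e^{-\omega(\zeta-q)^+}\Big(1-\frac{p\,\omega}{s(\omega+\theta)}\,e^{-\theta(q-\zeta)^+}\Big)\Big]=\frac{\eta}{\omega+\eta}\Big[1-\frac{\omega}{\omega+\theta}\,e^{-\theta q}\Big]\,.
\end{align*}
This is the transform of $(\eta F_1+F_2)/\delta$, which proves the claim.

The first step of the substrate is a right step, so $u_+(q)=1-\mathsf RF(0,q)$. The mirror rules give $u_-$. With $f_+(\rho)=1-\lambda_+(1-\rho)/\rho$ and $f_-(\rho)=1-\rho/(\lambda_-(1-\rho))$, the results are
\begin{align*}
u_+(q)&=f_+(t)-\frac{t-p_+}{\delta}\big(f_+(t)-f_+(s)\big)e^{-(s-p_+)q}\,,\\
u_-(q)&=f_-(s)-\frac{p_--s}{\delta}\big(f_-(s)-f_-(t)\big)e^{-(p_--t)q}\,.
\end{align*}
Therefore
$$\E[u_+(Q)u_-(Q)]=f_+(s)f_-(t)+\frac{(s-p_+)(p_--t)}{(t-s)(p_--p_+)}\big(f_+(t)-f_+(s)\big)\big(f_-(s)-f_-(t)\big)\,.$$
The fraction is a cross-ratio, so it is unchanged when $(p_+,s,t,p_-)$ is replaced by $(\lambda_+,\sqrt a,\sqrt b,\lambda_-)$. Simplifying gives \eqref{twodir}.

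For \eqref{perc} we use the following facts, which hold a.s.\ for all $\rho$ at once \cite{Co,FS,JRS}. The one-sided limits $B^{\rho\pm}$ exist, and on any finite set they agree with $B^{\rho'}$ for $\rho'$ close to $\rho$ on the corresponding side. The geodesics of each field $B^{\rho\pm}$ coalesce. Every semi-infinite geodesic belongs to one of these fields or is parallel to an axis.

Suppose that $\cal T_\0$ is infinite, so that it contains a semi-infinite geodesic. This geodesic cannot run along a row. Indeed, some corner lies on a lower row, and the difference between the partial sums of weights along two rows is unbounded above. Columns are excluded in the same way. So the geodesic belongs to some $B^{\rho\pm}$, and coalescence shows that $0$ maximises $S^{\rho\pm}$.

The walks $S^{p_+}$ on the right and $S^{p_-}$ on the left are centred, hence unbounded above. By monotonicity, $\rho\in(p_+,p_-)$. For parameters near $\rho$, monotonicity and the negative drifts confine all maximisers to one finite window. Hence $0$ maximises $S^{\rho'}$ for an open interval of $\rho'$. We conclude that a.s.\ $\cal T_\0$ is infinite if and only if $\Phi(x^2)=\0$ for some dyadic $x\in(\lambda_+,\lambda_-)$.

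By monotonicity, the points $x$ of a dyadic grid with $\Phi(x^2)=\0$ are consecutive. Let $P(x,x')$ denote \eqref{twodir} for $a=x^2$ and $b=x'^2$. The probability that $x_i$ is the last such grid point is $P(x_i,x_i)-P(x_i,x_{i+1})$, and $P(x,x)\to0$ as $x\to\lambda_-$. Refining the grid,
$$\P(\#\cal T_\0=\infty)=-\int_{\lambda_+}^{\lambda_-}\partial_2P(x,x)\,dx=\frac1{\lambda_--\lambda_+}\int_{\lambda_+}^{\lambda_-}\Big(1-\frac{\lambda_+}x\Big)^2dx\,,$$
which is \eqref{perc}.\qed

\subsection{The flat substrate and Wishart matrices}

\noindent{\bf Proof of Theorem \ref{thm:flat}.}
Roots are monotone along a level, and each lies within a bounded distance of its point. Counting distinct roots over a long interval shows that $\P(H_0\geq n)$ is the probability that two neighbouring points of level $n$ have different roots. These points are $\vv-\ee_1$ and $\vv-\ee_2$ for some $\vv$ of level $N=n+1$, and $\vv$ inherits the root of one of them. By symmetry,
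\begin{equation}\label{half}
\P(H_0\geq n)=2\,\P(\vv\mbox{ and }\vv-\ee_1\mbox{ have different roots})\,.
\end{equation}

Rotate the picture so that $\vv=(1,1)$ and the relevant weights are $w_{ij}$, with $i,j\geq1$ and $i+j\leq N+1$. For $\zz$ on the antidiagonal $i+j=N+1$, let $f(\zz)$ and $g(\zz)$ be the passage times to $\zz$ from $(1,1)$ and from $(2,1)$. Let $\ell^{(2)}$ be the largest total weight of two disjoint paths from these two points to the antidiagonal.

Extend $(w_{ij})$ to an $N\times N$ matrix by reflecting in the antidiagonal and doubling the antidiagonal entries. Let $\lambda$ be its RSK shape, and $\mu$ the shape when the column $j=N$ is deleted. Greene's theorem and the reflection symmetry give
$$\lambda_1=2\max f\,,\qquad\lambda_1+\lambda_2=2\ell^{(2)}\,,\qquad\mu_1=\max(f+g)\,,$$
and $\mu_1\geq\lambda_2$ by interlacing. The two point-to-line geodesics either end at the same point or are disjoint. Hence $\max f+\max g=\max\{\mu_1,\ell^{(2)}\}$, and
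\begin{equation}\label{defD}
D:=\max f+\max g-\mu_1=\tfrac12\big((\lambda_1-\mu_1)-(\mu_1-\lambda_2)\big)^+\,.
\end{equation}
The roots differ exactly when $D>0$.

We claim that $\lambda_1-\mu_1$ is $\Exp(1/2)$ and independent of $(\mu_1,\lambda_2)$. First take geometric weights, with $\P(w=k)\propto q^k$. RSK is a bijection from nonnegative integer matrices that are symmetric about the antidiagonal, with even entries on it, to semistandard tableaux with letters at most $N$ and even row lengths \cite{BR}. Here $\mu$ is the shape left when the letters $N$ are erased. A tableau has probability proportional to $q^{|\lambda|/2}$.

Appending two letters $N$ to the first row is a bijection onto the tableaux with $\lambda_1-\mu_1\geq2$. It preserves $(\mu_1,\lambda_2)$ and multiplies the probability by $q$. So $\lfloor(\lambda_1-\mu_1)/2\rfloor$ is geometric and independent of $(\mu_1,\lambda_2)$. Multiplying the weights by $1-q$ and letting $q\to1$ proves the claim. In the same limit, Weyl's dimension formula gives $\lambda$ a density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)e^{-\sum_i\lambda_i/2}$. This recovers the known fact that $\lambda_1$ has the law of $\Lambda_N$. Likewise, $2\max g$ has the law of $\Lambda_{N-1}$.

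By \eqref{defD} and lack of memory, $D$ is $\Exp(1)$ conditionally on being positive. Hence
$$\P(D>0)=\E D=\tfrac12\E\Lambda_N+\tfrac12\E\Lambda_{N-1}-(\E\Lambda_N-2)\,,$$
and \eqref{exact} follows from \eqref{half}.

Finally, $(\Lambda_n-4n)/(2^{4/3}n^{1/3})$ converges in law to $\chi$ \cite{Jo}. It is uniformly integrable, by the tail bounds of \cite{LR} and Gaussian concentration. Summing \eqref{exact},
$$\sum_{k=1}^n\P(H_0\geq k)=4n+2-\E\Lambda_{n+1}\sim-2^{4/3}\,\E\chi\;n^{1/3}\,.$$
The summands are nonincreasing, so the monotone density theorem gives \eqref{flatconst}.\qed

\subsection{The root counting process}
We treat both substrates together. In the flat case put $\uu_k=(k+1,1-k)$, $\nu=0$ and $\rho_0=1/2$. In the weighted case put $\uu_k=(k,1)$ and $\rho_0=1-\alpha$. The root of $\xx$ is then the maximiser of $\nu(k)+L(\uu_k,\xx)$. Let $\xx_n(k)$ be the point of level $n$ closest to the ray from $\uu_k$ in the direction $((1-\rho_0)^2,\rho_0^2)$. We omit integer parts, and use two known results.
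\begin{itemize}
\item[(C)] After subtracting an affine function of $y$ and dividing by a constant multiple of $n^{1/3}$, the field $\nu(u\sigma_n)+L(\uu_{u\sigma_n},\xx_n(y\sigma_n))$ converges in law, locally uniformly in $(u,y)$, to $h(u)+\cal S(u,y)$. This follows from \cite{DV} and Donsker's theorem.
\item[(E)] For $R\geq1$, each of the following events has probability at most $Ce^{-cR}$ \cite{BBB,FO}: the root of $\xx_n(0)$ exceeds $Rn^{2/3}$ in absolute value; the first $n$ steps of a $\rho$-geodesic deviate by more than $Rn^{2/3}$ from their direction. The constants are uniform for $\rho$ in compact subsets of $(0,1)$.
\end{itemize}

The main point is that distinct roots stay apart on the scale $\sigma_n$. Let $N_n$ be the number of $k\in[0,\sigma_n]$ with $H_k\geq n$. Let $N_n^\epsilon$ be the number of these that are followed by another one within distance $\epsilon\sigma_n$.

\begin{lem}\label{lem:sep}
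We have $\lim_{\epsilon\to0}\limsup_n\P(N_n^\epsilon>0)=0$, and the family $(N_n)$ is uniformly integrable.
\end{lem}

\begin{proof}
Write $\sigma=\sigma_n$. Take $R$ large with $R\leq\sigma^{1/10}$, and set $\delta=R\sigma^{-1/2}$, $s=\rho_0-\delta$ and $t=\rho_0+\delta$. The walk $S^\rho(k):=\nu(k)+B^\rho(\uu_k)$ has i.i.d.\ increments, each a difference of two independent exponentials. It is symmetric for $\rho=\rho_0$, and its increments decrease in $\rho$. Define
$$\cal R:=\left\{j:\ S^s(k)\leq S^s(j)\mbox{ for all }k<j\,,\ \ S^t(k)\leq S^t(j)\mbox{ for all }k>j\right\}\,.$$

Let $\cal G$ be the event that both of the following hold:
\begin{itemize}
\item[(a)] the $t$-geodesic from $\uu_{2\sigma}$ passes to the left, and the $s$-geodesic from $\uu_{-\sigma}$ passes to the right, of every point of level $n$ with root in $[0,\sigma]$;
\item[(b)] for all $j\in[0,\sigma]$, we have $S^t(k)<S^t(j)$ when $k\geq2\sigma$, and $S^s(k)<S^s(j)$ when $k\leq-\sigma$.
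\end{itemize}
At level $n$, the directions $s$ and $t$ are displaced by order $R\sigma$. Over $\sigma$ steps, the two walks drift by order $R\sqrt\sigma$. So (E), monotonicity of roots and Chernoff bounds give $\P(\cal G^c)\leq Ce^{-cR}$.

On $\cal G$, every root $j\in[0,\sigma]$ of a point $\xx$ of level $n$ lies in $\cal R$. Indeed, let $j<k\leq2\sigma$. The $t$-geodesic from $\uu_k$ meets the geodesic from $\uu_j$ to $\xx$ at some vertex $\vv$, and $\vv$ has root $j$. Hence
$$S^t(k)=\nu(k)+L(\uu_k,\vv)-W_\vv+B^t(\vv)\leq\nu(j)+L(\uu_j,\vv)-W_\vv+B^t(\vv)\leq S^t(j)\,.$$
Larger $k$ are covered by (b), and the argument on the left is the same.

We next show that
\begin{equation}\label{pair}
\P\left(0\in\cal R\,,\ \cal R\cap(0,m]\neq\emptyset\right)\leq C\delta^3\sqrt m\,.
\end{equation}
Normalise the walks to vanish at $0$. Let $E_-$ be the event that $S^s\leq0$ on the negative integers. Let $E_k$ be the event that the walk with the increments of $S^s$ on $[0,k]$, and those of $S^t$ afterwards, stays nonpositive. Then $\{0\in\cal R\}=E_-\cap E_0$ and $E_m\subset E_0$. A point $j\in\cal R\cap(0,m]$ a.s.\ has $S^s(j)>0$, which rules out $E_m$. By Lemma \ref{lem:queue}, applied at $\uu_0$ and at $\uu_m$, the probability in \eqref{pair} is at most
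$$\P(E_-)\big(\P(E_0)-\P(E_m)\big)\,.$$

The increments of $S^t$ have the form $\Exp(r)-\Exp(r')$ with $0<r-r'\leq2\delta$. The standard formula for the maximum of such a walk gives
$$\psi(y):=\P\Big(y+\max_{k\geq0}S^t(k)\leq0\Big)=\Big(1-\frac{r'}r\,e^{(r-r')y}\Big)\one\{y\leq0\}\,.$$
The same formula on the left gives $\P(E_-)\leq C\delta$. We have $|\psi(y+x)-\psi(y)|\leq C\delta(1+|x|)$. The increment densities $\pi^s$ and $\pi^t$ satisfy $\int(1+|x|)|\pi^s-\pi^t|\,dx\leq C\delta$. Conditioning on the first $k$ steps,
$$\P(E_k)-\P(E_{k+1})\leq C\delta^2\,\P\left(S^s\leq0\mbox{ on }[0,k]\right)\leq C\delta^2(k+1)^{-1/2}\,.$$
The last bound is Sparre Andersen's, since $S^s$ dominates the symmetric walk $S^{\rho_0}$. Summing over $k<m$ proves \eqref{pair}.

It follows that $\E[N_n^\epsilon;\cal G]\leq CR^3\sqrt\epsilon$. Letting $\epsilon\to0$ and then $R\to\infty$ gives the first assertion. For the second, note that $N_n\leq1+\ell+N_n^{1/\ell}$. For large $\ell\leq\sigma$, choose $R=\ell^{1/10}$. Then
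$$\P(N_n>2\ell+1)\leq CR^3\ell^{-3/2}+Ce^{-cR}\leq C\ell^{-6/5}\,.$$
Since $N_n\leq\sigma+1$, this proves uniform integrability.
\end{proof}

\begin{lem}\label{lem:three}
Almost surely, $h+\cal S(\cdot,y)$ has a unique maximiser for every rational $y$, and at most two maximisers for every real $y$.
\end{lem}

\begin{proof}
First let $h$ be Brownian. Fix disjoint compact intervals $A_1<A_2<A_3$ with rational endpoints, and put $M_i(y)=\max_{u\in A_i}\{h(u)+\cal S(u,y)\}$. By the quadrangle inequality for $\cal S$, the function $M_2-M_1$ is nondecreasing and $M_2-M_3$ is nonincreasing. So if $M_1(y)=M_2(y)=M_3(y)$ for some $y$, then
$$\Theta:=\sup_y\min\{M_2(y)-M_1(y),\,M_2(y)-M_3(y)\}=0\,.$$
Let $\varphi$ be smooth and compactly supported, equal to $1$ on $A_2$ and to $0$ on $A_1\cup A_3$. Replacing $h$ by $h+c\varphi$ adds $c$ to $\Theta$. By Fubini's theorem and the Cameron--Martin theorem, $\P(\Theta=0)=0$. The same argument with two intervals gives uniqueness at a fixed $y$.

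Now let $h=0$. Geodesics of $\cal L$ are continuous. So distinct maximisers give, for small rational $\tau>0$, distinct maximisers of $h_\tau+\cal L(\cdot,\tau;y,1)$, where $h_\tau(u)=\max_z\cal L(z,0;u,\tau)$. The function $h_\tau$ is independent of $\cal L(\cdot,\tau;\cdot,1)$. On compact intervals its increments are absolutely continuous with respect to those of $\sqrt2\,\cal B$ \cite{SV}. The previous argument therefore applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:scaling}.}
By (C), (E) and Lemma \ref{lem:three}, the rescaled roots of $\xx_n(y\sigma_n)$ converge to $X(y)$, jointly for rational $y$ and jointly with the fields in (C). Lemma \ref{lem:sep}, applied to overlapping windows, then shows that $X(\mathbb Q)$ is locally finite. The function $X$ is nondecreasing and right-continuous, so it is a step function. By Lemma \ref{lem:three}, the only maximisers at $y$ are $X(y-)$ and $X(y)$, and both lie in $X(\mathbb Q)$.

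Fix a bounded window and a small $\epsilon>0$, and realise the convergence (C) almost surely. By (E) and monotonicity, the points of level $n$ with roots in the window lie in a tight rescaled range. Limits of maximisers are maximisers. So, with probability tending to $1$, every rescaled root in the window is within $\epsilon$ of $X(\R)$, and every point of $X(\R)$ in the window is within $\epsilon$ of a rescaled root. By Lemma \ref{lem:sep}, that root is unique outside an event of asymptotically small probability. This proves the convergence of the point processes.

The limit is simple, stationary and nonempty. Stationarity excludes points at fixed locations, so (ii) follows. Uniform integrability gives $\sigma_n\P(H_0\geq n)\to\E\cal U(1)\in(0,\infty)$. Statement (iii) is Korolyuk's theorem. Finally, subadditivity gives
$$\frac{\P(H(x\sigma_n)\geq n)}{\lceil x\sigma_n/m\rceil}\leq\P(H(m)\geq n)\leq m\,\P(H_0\geq n)\,.$$
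Letting $n\to\infty$ and then $x\downarrow0$ proves (i).\qed

\subsection{The weighted substrate and coalescence times}
We realise the weighted model inside the stationary field $G$ on $\ZZ^2$ given by the down-left Busemann function \cite{CaPi,Se}. It satisfies
$$G(\xx)=W_\xx+\max\{G(\xx-\ee_1),G(\xx-\ee_2)\}\,,\qquad G(k,0)=\nu(k)\,.$$
Its horizontal increments are $\Exp(\alpha)$ and its vertical increments are $\Exp(1-\alpha)$. The point-to-line geodesics are initial pieces of its down-left semi-infinite geodesics. The following identity turns a coalescence probability into a covariance.

\begin{prop}\label{prop:id}
Let $x_1\leq x_1'$ and $x_2\geq x_2'\geq n\geq1$. Let $\gamma$ and $\gamma'$ be the parts in rows $1,\dots,n$ of the geodesics from $\xx$ and $\xx'$. Then
$$\E\,W(\gamma'\setminus\gamma)=-(1-\alpha)\,\Cov\big(G(\xx')-G(\xx),\,W(\gamma)\big)\,.$$
\end{prop}

\begin{proof}
Both sides are sums over rows, so by stationarity it suffices to treat $n=1$. Then $\gamma=[Z,Y]$ and $\gamma'=[Z',Y']$ are intervals of row $1$, with $Z\leq Z'$ and $Y\leq Y'\leq b:=x_1'$. Put $F=G(\xx)$, $F'=G(\xx')$ and $\Delta=F'-F-\E(F'-F)$. Write
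\begin{gather*}
w_k=W_{(k,1)}\,,\qquad e_k=\nu(k)-\nu(k-1)\,,\qquad\check w_k=e_k\wedge J_{k-1}\,,\\
I_k=G(k,1)-G(k-1,1)\,,\qquad J_k=G(k,1)-G(k,0)\,.
\end{gather*}
By \eqref{burke}, for each $j$ the variables $J_j$, $(I_k)_{k\leq j}$ and $(\check w_k)_{k\leq j}$ are independent, with $\check w_k\sim\Exp(1)$. With $D_k=(J_k-I_k)^+$,
\begin{equation}\label{reverse}
J_{k-1}=\check w_k+D_k\,,\qquad e_k=\check w_k+(I_k-J_k)^+\,,\qquad w_k=I_k\wedge J_k\,.
\end{equation}
The pair $(\Delta,Y)$ depends only on $(I_k)_{k\leq b}$ and the higher rows. The root $Z$ is the largest $k\leq Y$ with $J_k<I_k$. Consequently,
\begin{equation}\label{indep}
\check w_{k+1}\mbox{ is independent of }\big(\Delta,\,I_k,\,D_{k+1},\,\one\{k\in\gamma\},\,\one\{Z\leq k\}\big)\,.
\end{equation}

Fix $k\leq b$ and shift the heights so that $\nu(b+1)=0$. Regard $F$ and $F'$ as piecewise linear functions of $(w,e)=(w_k,e_{k+1})$. Then $\partial_wF=\one\{k\in\gamma\}$ and $\partial_eF=-\one\{Z\leq k\}$, and similarly for $F'$. By the ordering of the geodesics,
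$$\partial_w\Delta\,\partial_eF-\partial_e\Delta\,\partial_wF=-\one\{k\in\gamma'\setminus\gamma\}\,.$$
Integrate this Jacobian against $\alpha we^{-w-\alpha e}$ over the quadrant, and apply Stokes' theorem to the form $\Delta\,dF$. The contributions of interior edges cancel, because $\Delta$ and $F$ are continuous. We obtain
\begin{align*}
-\E[w_k;k\in\gamma'\setminus\gamma]={}&-\E[\Delta(w_k-1);Z\leq k]-\alpha\E[\Delta w_k;k\in\gamma]\\
&+\alpha\E[\Delta w_k\one\{k\in\gamma\}\mid e_{k+1}=0]\,.
\end{align*}
We sum over $k\leq b$. The sums converge absolutely, by the tail bound on $Z$ and the formula for the third term below.

\emph{The first term.} Since $w_k-\check w_k=J_k-J_{k-1}$ and $w_Z=J_Z$,
$$\sum_{Z\leq k\leq b}(w_k-1)=J_b-1+\sum_{Z<k\leq b}(\check w_k-1)\,.$$
The variable $J_b$ is independent of $\Delta$. Together with \eqref{indep}, this shows that the first terms sum to $0$.

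\emph{The second term} sums to $-\alpha\E[\Delta W(\gamma)]$.

\emph{The third term} is the limit of $\epsilon^{-1}\E[\Delta w_k;k\in\gamma,\,e_{k+1}<\epsilon]$ as $\epsilon\to0$. If $D_{k+1}=0$, then $w_k\leq e_{k+1}$ by \eqref{reverse}, so this case does not contribute to the limit. If $D_{k+1}>0$, then $e_{k+1}=\check w_{k+1}$. By \eqref{indep}, the limit is $\E[\Delta(I_k\wedge D_{k+1});k\in\gamma]$. Now average over $\check w_{k+1}$ alone. The two variables
$$w_k-I_k\wedge D_{k+1}=\check w_{k+1}\wedge(I_k-D_{k+1})^+\quad\mbox{ and }\quad\one\{J_k<I_k\}$$
both have mean $1-e^{-(I_k-D_{k+1})^+}$. Exactly one $k\in\gamma$ has $J_k<I_k$. So the third terms sum to $\E[\Delta(W(\gamma)-1)]=\E[\Delta W(\gamma)]$.

Adding the three sums proves the proposition.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:stat}.}
Take $\alpha=1/2$, so that $\sigma_n=2^{5/3}n^{2/3}$. Let $\vv=(n,n)$ and $Z=K_\nu(\vv)$, and put
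$$I=G(\vv)-G(\vv-\ee_1)\,,\qquad J=G(\vv)-G(\vv-\ee_2)\,,\qquad\Delta=I-J\,.$$
We compare two descriptions of $\E[\Delta Z]$.

We will use the following averaging fact twice. Let $\Psi_n$ be bounded in $L^2$, and suppose that its horizontal translate differs from it by a term tending to $0$ in probability. Then
\begin{equation}\label{avg}
\E[(I-2)\Psi_n]\to0\quad\mbox{ and }\quad\E[\Delta\Psi_n]\to0\,.
\end{equation}
Indeed, by stationarity and H\"older's inequality, $I-2$ or $\Delta$ may be replaced by the average of $\ell$ horizontal translates, at a cost $o(1)$. By ergodicity, this average is small in $L^2$ for large $\ell$, uniformly in $n$.

\emph{Step 1: the variance.} Let $A_y=G(\vv)-G(y,0)$ and $V_n(y)=\Var A_y$. By Burke's property, $\uu\mapsto G(\vv)-G(\vv-\uu)$ is again a stationary field \cite{BCS,Pi}. Its first boundary weights are $I$ and $J$, and its competition interface is the geodesic from $\vv$. In that field $\partial A_y/\partial I=\one\{y<Z\}$ and $\partial A_y/\partial J=\one\{y\geq Z\}$ for $y\leq n$. Integration by parts for the exponential law gives
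$$\Cov(I,A_y)=2\E[I;y<Z]\quad\mbox{ and }\quad\Cov(J,A_y)=2\E[J;y\geq Z]\,.$$
For $y>n$ these formulas follow from independence along down-right paths. The variances of $A_y-I$ and $A_y-J$ are $V_n(y+1)$ and $V_{n-1}(y-1)$. Hence
\begin{align}
V_n(y+1)-V_n(y)&=4-4\E[I;y<Z]\,,\label{v1}\\
V_{n-1}(y-1)-V_n(y)&=4-4\E[J;y\geq Z]\,.\label{v2}
\end{align}

The variance formula \cite[Lemma 4.6]{BCS} shows that $V_n(y)-4|y|\to0$ as $|y|\to\infty$. With \eqref{v1}, this gives $\E[IZ]=0$ and $V_n(y)=2\E[I|Z-y|]$. Therefore
$$\Sigma_n:=\sum_{y\in\ZZ}\big(V_n(y)-4|y|\big)=2\E[IZ^2]\,.$$
Adding \eqref{v1} to \eqref{v2}, the latter taken at $y+1$, we get
$$V_n(y)-V_{n-1}(y)=4\E[I;y<Z]-4\E[J;y<Z-1]\,.$$
Summing over $y$,
\begin{equation}\label{incr}
\Sigma_n-\Sigma_{n-1}=8+4\E[\Delta Z]\,.
\end{equation}
Neighbouring points have the same root with probability tending to $1$. So by (E), \eqref{avg} applies to $\Psi_n=Z^2/n^{4/3}$. Since $Z/\sigma_n$ converges to $\bar X(0)$ with all moments,
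\begin{equation}\label{second}
\Sigma_n\sim4\,\E Z^2\sim4\cdot2^{10/3}\,\E\big[\bar X(0)^2\big]\,n^{4/3}\,.
\end{equation}

\emph{Step 2: the covariance.} The geodesic from $\vv$ down to row $1$ has weight
$$G(\vv)-\nu(Z)=4n-2Z+U\,,\qquad U:=(G(\vv)-4n)-(\nu(Z)-2Z)\,.$$
We have $V_n(0)=2\E[I|Z|]\leq Cn^{2/3}$. With (E) and Doob's inequality, this shows that $U/n^{1/3}$ is bounded in $L^2$. So \eqref{avg} gives $\E[\Delta U]=o(n^{1/3})$.

Apply Proposition \ref{prop:id} to $\xx=\vv-\ee_1$ and $\xx'=\vv-\ee_2$, in rows $1,\dots,n-1$. Here $G(\xx')-G(\xx)=\Delta$. The weight $W(\gamma)$ differs from $G(\vv)-\nu(Z)$ by a variable bounded in $L^2$, plus the term $\nu(Z)-\nu(K_\nu(\xx))$. This last term is nonnegative, has mean $2$ by stationarity, and has moments polynomial in $n$. Since $\Delta$ has exponential tails, its covariance with that term is $O(\log n)$. Hence
\begin{equation}\label{cov}
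\E\,W(\gamma'\setminus\gamma)=\E[\Delta Z]+o(n^{1/3})\,.
\end{equation}

\emph{Step 3: the coalescence time.} Let $\tau$ be the number of steps before the semi-infinite geodesics from $\xx$ and $\xx'$ meet, and put $c=2^{-5/3}\E\bar{\cal U}(1)$. As in the flat case, $\P(H_0\geq k)$ is the probability that the geodesics from two horizontal neighbours are disjoint in their first $k$ rows. By Theorem \ref{thm:scaling}, this is asymptotic to $ck^{-2/3}$. By (E), $2k$ steps cover $k+O(k^{3/4})$ rows, outside an event of superpolynomially small probability. The symmetry argument used for \eqref{half} then gives
$$\P(\tau>2k)\sim2c\,k^{-2/3}\,.$$

The weight of a piece of geodesic is an increment of $G$. The increment of $G$ between two fixed ordered points is a sum of two gamma variables. So (E) and Chernoff bounds show that, outside an event of probability $n^{-10}$, two things hold. The path $\gamma'$ has $2n+O(n^{3/4})$ steps, and for every $j$ its first $j$ steps have weight $2j+O(j^{3/4}+\log^Cn)$. Both $\E[(\tau\wedge2n)^{3/4}]$ and $n^{3/4}\P(\tau>n)$ are $O(n^{1/12})$. Therefore
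$$\E\,W(\gamma'\setminus\gamma)=2\,\E[\tau\wedge2n]+o(n^{1/3})\sim24\,c\,n^{1/3}\,.$$
By \eqref{cov} and \eqref{incr}, $\Sigma_n\sim72\,c\,n^{4/3}$. Comparing with \eqref{second},
$$\E\bar{\cal U}(1)=2^{5/3}c=\frac{4\cdot2^5}{72}\,\E\big[\bar X(0)^2\big]=\frac{16}9\,\E\big[\bar X(0)^2\big]\,,$$
which proves the theorem.\qed

\end{document}
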